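\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dhat}{\hat{d}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
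\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\E}{E}

\title{Nielsen Equivalence in Soluble Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must $n$ be for all generating $n$-tuples of a $d$-generated soluble group to be Nielsen equivalent?

For finite groups, Dunwoody proved that $n\geqslant d+1$ is enough. We show that $n\geqslant d+2$ is enough for every polycyclic group, and that $n\geqslant 2d+2$ is enough for every soluble linear group. Neither bound involves the Hirsch length, the derived length or the size of the matrices. The first bound is best possible, and the second is best possible up to an additive error of at most two. In both results it suffices to assume that the finite quotients of the group are $d$-generated. Along the way we prove that a finitely generated virtually soluble linear group with $d$-generated finite quotients is generated by $2d+1$ elements.
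\end{abstract}

\section{Introduction}

The generating $n$-tuples of a group $G$ correspond to the epimorphisms from the free group $F_n$ onto $G$, so they carry an action of $\Aut(F_n)$. Two tuples in the same orbit are called \emph{Nielsen equivalent}. We write $\nu_n(G)$ for the number of orbits, and $d(G)$ for the least number of generators of $G$. The equality $\nu_n(G)=1$ says that $G$ is a quotient of $F_n$ in essentially one way. It often fails for $n=d(G)$, and it is an old problem to decide when, and how soon, it is restored by allowing additional generators. Waldhausen's question on primitive relators, the Wiegold conjecture and the connectivity problem for product replacement graphs all belong to this circle of ideas; see \cite{Eva07,Lub11,Pak01}.

The model result is due to Dunwoody \cite{Dun70}: if $G$ is finite and soluble, then $\nu_n(G)=1$ for every $n\geqslant d(G)+1$. Evans \cite{Eva93} proved the same for finitely generated nilpotent groups. For infinite soluble groups in general the statement is false, by the examples of Noskov \cite{Nos81} and Evans \cite{Eva93,Eva06}. Evans did obtain transitivity for wider classes of soluble groups, but in a range which depends on auxiliary invariants such as the Hirsch length. For split abelian-by-cyclic groups, for instance, his range is $n\geqslant d(G)+3$ \cite[Theorem 4.9]{Eva93}, and the smaller values of $n$ were analysed by Guyot \cite{Guy18}.

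The Hirsch length of a $2$-generated polycyclic group can be arbitrarily large. This leaves the problem of whether Dunwoody's theorem has a counterpart for polycyclic groups, or for soluble linear groups, in which the range depends on the number of generators alone. We show that it does, and we find the correct range.

Our bounds only involve finite quotients. For a finitely generated group $G$, put
\[
\dhat(G)=\max\{d(G/N)\mid N\trianglelefteq G,\ [G:N]<\infty\},
\]
so that $\dhat(G)\leqslant d(G)$. By a linear group we mean a group of matrices over a field of any characteristic.

\begin{thm}\label{thm:linear}
Let $G$ be a finitely generated soluble linear group. Then $\nu_n(G)=1$ for every $n\geqslant 2\dhat(G)+2$.
\end{thm}

Linearity is used only to know that $G$ is virtually nilpotent-by-abelian. In particular, the conclusion also holds for all finitely generated metabelian groups.

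A group has \emph{finite rank} if there is a bound on $d(H)$ as $H$ runs over its finitely generated subgroups. For such groups, one generator more than in Dunwoody's theorem suffices.

\begin{thm}\label{thm:polycyclic}
Let $G$ be a polycyclic group, or any finitely generated soluble group of finite rank. Then $\nu_n(G)=1$ for every $n\geqslant\dhat(G)+2$.
\end{thm}

Both the factor $2$ in the first theorem and the summand $2$ in the second are necessary.

\begin{thm}\label{thm:tight}
Let $d\geqslant2$.
\begin{enumerate}
\item There is a metabelian linear group $G$ with $d(G)=\dhat(G)=d$ and $\nu_{2d-1}(G)>1$.
\item For every $\ell$ there is a torsion-free polycyclic group $G$ with $d(G)=\dhat(G)=d$ and $\nu_{d+1}(G)\geqslant\ell$.
\end{enumerate}
\end{thm}

Thus, for $d\geqslant 2$, the range of transitivity common to all $d$-generated polycyclic groups begins exactly at $d+2$. For soluble linear groups it begins at $2d$, $2d+1$ or $2d+2$, and we have not determined which.

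\begin{question}
Is $\nu_n(G)=1$ for every finitely generated soluble linear group $G$ and every $n\geqslant 2d(G)$?
\end{question}

If $G$ is only virtually soluble, then in the same ranges $\nu_n(G)=1$ holds if and only if it holds for the finite quotient of $G$ by its soluble radical. See Theorem~\ref{thm:main}, which also treats polycyclic normal subgroups of arbitrary finitely generated groups.

\subparagraph{The Number of Generators.}
Implicit in Theorem~\ref{thm:linear} is a bound for $d(G)$ in terms of $\dhat(G)$. The comparison of these two numbers goes back to a question of Remeslennikov. Linnell and Warhurst \cite{LW81} showed that $d(G)\leqslant\dhat(G)+1$ for virtually polycyclic groups; another proof is given in \cite{KN09}. Noskov \cite{Nos83} showed that for metabelian groups the difference can be arbitrarily large, although $d(G)$ is at most quadratic in $\dhat(G)$. For general residually finite groups there is no bound at all \cite{Wis02}. We obtain the following.

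\begin{thm}\label{thm:rank}
Let $G$ be a finitely generated virtually soluble group. If $G$ is linear or metabelian, then $d(G)\leqslant2\dhat(G)+1$. If $G$ has finite rank, then $d(G)\leqslant\dhat(G)+1$.
\end{thm}

\subparagraph{Lifting Generators.}
In the terminology of \cite{CV24}, an epimorphism $G\to H$ is \emph{$m$-Gasch\"utz} if every generating $m$-tuple of $H$ is the image of a generating $m$-tuple of $G$. Gasch\"utz \cite{Gas55} proved that this always holds when $G$ is finite and $m\geqslant d(G)$. Our positive results rest on a version of his lemma for infinite abelian kernels, of which the following is the main case.

\begin{prop}\label{prop:intro-lift}
Let $B$ be an abelian normal subgroup of a finitely generated group $G$, and suppose that $G/C_G(B)$ is virtually abelian. Then $G\to G/B$ is $m$-Gasch\"utz for every $m\geqslant2\dhat(G)+1$.
\end{prop}

The closest earlier results are the lifting theorem of Kassabov and Nikolov \cite{KN09}, which deals with kernels of finite rank under some further hypotheses, and the Forster--Swan theorem for modules \cite{Swa67,EE73}. The latter requires one additional generator for each unit of Krull dimension. This is adequate for groups of finite rank, but in general the dimension is not bounded in terms of $d(G)$: for the base of the $3$-generated linear group $\Z\wr(\Z\wr\Z/j\Z)$ it equals $j+1$.

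We instead sort the obstructions to lifting according to the degree $r$ of the irreducible representation which causes them. Representations of degree $r$ move in families of dimension at most $\dhat(G)r+1$, while each of them obstructs a set of lifts of codimension greater than $(m-\dhat(G))r$. Both quantities are linear in $r$, so a single value of $m$ works for all degrees.

\paragraph{Paper Overview.}
Section~\ref{sec:prelim} collects three lemmas, on Nielsen moves, on derivations and on closed subsets of affine space. Section~\ref{sec:abelian} contains the lifting theorem and its consequence for Nielsen equivalence. The upper bounds are deduced in Section~\ref{sec:soluble}, and the groups of Theorem~\ref{thm:tight} are constructed in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

Nielsen equivalence is generated by three kinds of \emph{moves}: permuting the entries of a tuple, inverting an entry, and replacing $g_i$ by $g_ig_j$ for some $j\neq i$. By composing moves, one can multiply an entry on either side by any word in the other entries. Any sequence of moves in a quotient of $G$ can also be carried out in $G$.

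\begin{notation}
We write $\underline{g}\sim\underline{h}$ for Nielsen equivalence. Congruences between tuples are taken entrywise. The normal closure of an element $b$ is denoted by $\nc{b}$, and the derived subgroup of $A$ by $A'$.
\end{notation}

\begin{lem}\label{lem:moves}
Let $G$ be a group and $\underline{z},\underline{z}'\in G^m$.
\begin{enumerate}
\item If $\underline{z}$ generates $G$, then $(\underline{z},g)\sim(\underline{z},g')$ for all $g,g'\in G$.
\item If $(\underline{z},b)$ generates $G$, the group $\nc{b}$ is abelian, and $\underline{z}'\equiv\underline{z}$ modulo $\nc{b}$, then $(\underline{z}',b)\sim(\underline{z},b)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, write $g^{-1}g'$ as a word in $\underline{z}$. For the second, it is enough to treat the case in which $\underline{z}'$ is obtained by multiplying one entry of $\underline{z}$ by $gb^{\pm1}g^{-1}$ for some $g\in G$. Since $\underline{z}$ generates $G$ modulo $\nc{b}$, there is a word $w$ with $w(\underline{z})\in g\nc{b}$. Then $w(\underline{z}')\in g\nc{b}$ too. As $\nc{b}$ is abelian, both of these elements conjugate $b$ to $gbg^{-1}$. Hence
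\[
(\underline{z},b)\sim(\underline{z},gbg^{-1})\sim(\underline{z}',gbg^{-1})\sim(\underline{z}',b).\qedhere
\]
\end{proof}

A \emph{derivation} from $G$ to a $G$-module $V$ is a map satisfying $f(gh)=f(g)+gf(h)$. The derivations form a group $\Der(G,V)$. A derivation is determined by its values on a generating set, and its image lies in the submodule generated by those values.

\begin{lem}\label{lem:der}
Let $G$ be a finitely generated group acting linearly on $k^r$, where $k$ is a field. Then $\dim_k\Der(G,k^r)\leqslant\dhat(G)r$.
\end{lem}

\begin{proof}
Fix a finite symmetric generating set of $G$, and let $f_1,\dots,f_e$ be linearly independent derivations. The matrix of their values on the generators has a nonzero $e\times e$ minor. Consider the subring of $k$ generated by the entries of this matrix, the inverse of the minor, and the entries of the matrices by which the generators act. It is finitely generated, so it maps onto a finite field $\mathbb{F}$. We obtain an action of $G$ on $\mathbb{F}^r$, together with $e$ linearly independent derivations $G\to\mathbb{F}^r$.

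These define a homomorphism $G\to(\mathbb{F}^r)^e\rtimes\GL_r(\mathbb{F})$, and they all factor through its image. The image is finite, so it is generated by $\dhat(G)$ elements. Evaluating on these elements gives $e\leqslant\dhat(G)r$.
\end{proof}

The \emph{Kronecker dimension} $\delta(k)$ of a field $k$ is its transcendence degree over the prime field, increased by one if the characteristic is zero. The Krull dimension of a finitely generated domain equals the Kronecker dimension of its field of fractions. For a point $z$ in the spectrum of a finitely generated commutative ring, we write $\kappa(z)$ for the residue field and put $\delta(z)=\delta(\kappa(z))$. This is a non-negative integer which strictly decreases under proper specialisation.

The next lemma is a case of a theorem of Gabber, Liu and Lorenzini \cite[\S2]{GLL15}. We include a proof of the form we need.

\begin{lem}\label{lem:avoid}
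Let $R$ be a finitely generated commutative ring, and let $Z$ be a closed subset of $\Spec R[Y_1,\dots,Y_s]$. Assume that
\begin{enumerate}
\item $\delta(z)<s$ for every $z\in Z$, and
\item for every maximal ideal $\fm$ of $R$, some point of $(R/\fm)^s$ lies outside $Z$.
\end{enumerate}
Then there is $a\in R^s$ such that $Z$ is disjoint from $\{Y_1=a_1,\dots,Y_s=a_s\}$.
\end{lem}

\begin{proof}
Let $Z$ be defined by polynomials of degree at most $e$, where $e\geqslant 1$, and put $q=e^s$. By B\'ezout's inequality \cite[\S12.3]{Ful98}, a subset of affine $s$-space over a field which is defined by polynomials of degree at most $e$ has at most $q$ irreducible components. Let $\Sigma$ be the set of maximal ideals $\fm$ with $|R/\fm|\leqslant q$. It is finite, because $R$ is finitely generated. For each $\fm\in\Sigma$, fix a point $a^{\fm}\in(R/\fm)^s$ outside $Z$.

We choose $a_1,\dots,a_s$ one at a time. Writing $Z_j=Z\cap\{Y_1=a_1,\dots,Y_j=a_j\}$, we require that $a_j\equiv a_j^{\fm}$ modulo every $\fm\in\Sigma$, and that
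\begin{equation}\label{eq:avoid}
\delta(z)<s-j\quad\text{for every }z\in Z_j\text{ which does not lie over }\Sigma.
\end{equation}
This holds for $j=0$. For $j=s$ it says that $Z_s$ lies over $\Sigma$, and the congruences then show that $Z_s$ is empty.

Suppose that $a_1,\dots,a_{j-1}$ have been chosen. Let $W$ be the finite set of those generic points of irreducible components of $Z_{j-1}$ which do not lie over $\Sigma$. It is enough to choose $a_j$, subject to the congruences, so that $Y_j-a_j$ vanishes at no point of $W$. Indeed, every point of $Z_j$ not lying over $\Sigma$ is then a proper specialisation of a point of $W$, which gives \eqref{eq:avoid}.

A point of $W$ over a prime $\fp$ of $R$ forbids at most one residue class modulo $\fp$ for $a_j$. It is the generic point of a component of the fibre of $Z_{j-1}$ over $\fp$, so at most $q$ classes modulo $\fp$ are forbidden in total. On the other hand, $|R/\fp|>q$, since $\fp\notin\Sigma$.

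List the primes below $W$ as $\fp_1,\dots,\fp_t$, in such a way that $\fp_h\not\subseteq\fp_i$ for $h<i$. By the Chinese remainder theorem there is an element which satisfies the congruences at $\Sigma$. Suppose that it avoids the forbidden classes modulo $\fp_1,\dots,\fp_{i-1}$. We may then add to it any element of the ideal $I=\fp_1\cdots\fp_{i-1}\prod_{\fm\in\Sigma}\fm$. The image of $I$ in the domain $R/\fp_i$ is a nonzero ideal, so it has the same cardinality as $R/\fp_i$. We can therefore avoid the forbidden classes modulo $\fp_i$ as well. After $t$ steps we obtain $a_j$.
\end{proof}

\section{Abelian Normal Subgroups}\label{sec:abelian}

In this section, $G$ is a finitely generated group and $B$ is an abelian normal subgroup. We view $B$ as a $G$-module by conjugation, and denote by $\Lambda$ the image of $\Z G$ in $\End(B)$. Note that $B$ acts trivially on every $\Lambda$-module.

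\subsection{Small Subgroups}

\begin{defn}\label{def:small}
Let $c\geqslant1$ be an integer. We call $B$ \emph{$c$-small} if $\Lambda$ is a finite module over a finitely generated central subring $R$ with the following property. For every homomorphism $\varphi$ from $R$ to an algebraically closed field $k$, and every simple module $S$ over $\Lambda\otimes_Rk$,
\[
\delta(\Frac\varphi(R))\leqslant c\cdot\dim_kS.
\]
\end{defn}

\begin{lem}\label{lem:small}
Put $Q=G/C_G(B)$.
\begin{enumerate}
\item If $Q$ is virtually abelian, then $B$ is $(\dhat(G)+1)$-small.
\item If $Q$ is virtually abelian, and $B$ has finite rank and is finitely generated as a $G$-module, then $B$ is $1$-small.
\item If $B$ is finitely generated as a group, then $B$ is $1$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q_0$ be an abelian normal subgroup of finite index in $Q$. By Noether's finiteness theorem, the ring of invariants $(\Z Q_0)^Q$ is finitely generated and $\Z Q_0$ is a finite module over it. This ring is central in $\Z Q$, so its image $R$ in $\Lambda$ is a finitely generated central subring over which $\Lambda$ is finite.

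Let $\varphi$ and $S$ be as in Definition~\ref{def:small}, and put $r=\dim_kS$. The abelian group $Q_0$ has a common eigenvector in $S$, say with character $\chi\colon Q_0\to k^{\times}$. Applying $(\Z Q_0)^Q$ to this vector shows that $\varphi(R)$ lies in the ring generated by $\chi(Q_0)$. Hence
\[
\delta(\Frac\varphi(R))\leqslant1+\rho,
\]
where $\rho$ is the torsion-free rank of the group $\chi(Q_0)$.

Let $H\leqslant Q$ be the stabiliser of $\chi$. Every $Q$-conjugate of $\chi$ occurs in $S$, so $[Q:H]\leqslant r$. Composing the transfer $H\to Q_0$ with $\chi$ gives a character of $H$ whose restriction to $Q_0$ is $\chi^{[H:Q_0]}$. Thus $H$ maps onto $\Z^{\rho}$, and so onto $(\Z/2\Z)^{\rho}$. The kernel of the latter map contains a normal subgroup $N$ of finite index in $Q$. Now $Q/N$ is generated by $\dhat(G)$ elements, and $H/N$ has index at most $r$ in it. Schreier's inequality gives
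\[
\rho\leqslant d(H/N)\leqslant\dhat(G)r.
\]
Therefore $1+\rho\leqslant(\dhat(G)+1)r$.

(2) Take the same ring $R$. Now $B$ is a faithful finitely generated $R$-module, so the additive group of $R$ embeds in a finite power of $B$ and has finite rank. The same is then true of $\varphi(R)$. The additive groups of $\Z[t]$ and $\mathbb{F}_p[t]$ have infinite rank, so $\varphi(R)$ contains no element transcendental over the prime field. Hence $\delta(\Frac\varphi(R))\leqslant1$.

(3) Here $\End(B)$ is a finite $\Z$-module, and we take $R$ to be the image of $\Z$.
\end{proof}

\subsection{Lifting Generators}

We first linearise the problem in the usual way. Let $I_G$ be the augmentation ideal of $\Z G$, and set
\[
M=\Lambda\otimes_{\Z G}I_G,\qquad D(g)=1\otimes(g-1).
\]
Then $M$ is a finitely generated $\Lambda$-module, and $D\colon G\to M$ is a derivation whose image generates $M$. Every derivation from $G$ to a $\Lambda$-module $V$ is the composition of $D$ with a $\Lambda$-linear map $M\to V$. Since $B$ acts trivially on $M$, we have
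\[
D(bg)=D(b)+D(g),\qquad D(gbg^{-1})=gD(b)\qquad(b\in B,\ g\in G).
\]
In particular, the restriction of $D$ to $B$ is $\Lambda$-linear.

\begin{lem}\label{lem:criterion}
Suppose that $y_1,\dots,y_m$ generate $G$ modulo $B$, and that $D(y_1),\dots,D(y_m)$ generate the module $M$. Then $y_1,\dots,y_m$ generate $G$.
\end{lem}

\begin{proof}
Let $H=\langle y_1,\dots,y_m\rangle$. As $G=BH$ and $B$ is abelian, the subgroup $B_0=B\cap H$ is normal in $G$. The formula $bh\mapsto bB_0$ defines a surjective derivation from $G$ to the $\Lambda$-module $B/B_0$, and this derivation vanishes on $H$. The corresponding map $M\to B/B_0$ kills every $D(y_i)$, so it is zero. Thus $B\leqslant H$, and $H=G$.
\end{proof}

\begin{thm}\label{thm:lift}
If $B$ is $c$-small, then $G\to G/B$ is $m$-Gasch\"utz for every $m\geqslant\dhat(G)+c$.
\end{thm}

\begin{proof}
Put $d=\dhat(G)$, let $R$ be as in Definition~\ref{def:small}, and let $x_1,\dots,x_m$ generate $G$ modulo $B$. The $R$-module $M$ is Noetherian, so there are $b_1,\dots,b_\ell\in B$ such that $D(b_1),\dots,D(b_\ell)$ generate $D(B)$ over $R$. Introduce $s=m\ell$ variables $Y=(Y_{ij})$, and consider
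\[
C=M[Y]\Big/\sum_{i=1}^m\Lambda[Y]\Big(D(x_i)+\sum_{j=1}^{\ell}Y_{ij}D(b_j)\Big).
\]
This is a finite $R[Y]$-module. Its support
\[
Z=\{z\in\Spec R[Y]\mid C\otimes_{R[Y]}\kappa(z)\neq0\}
\]
is closed. We will show that $Z$ satisfies the two conditions of Lemma~\ref{lem:avoid}.

This will prove the theorem. Indeed, the lemma provides $a=(a_{ij})\in R^s$ such that the specialisation of $C$ at $Y=a$ has empty support, and is therefore zero. Choose $\beta_i\in B$ with $D(\beta_i)=\sum_ja_{ij}D(b_j)$. Then the elements $D(\beta_ix_i)$ generate $M$, so the elements $\beta_ix_i$ generate $G$ by Lemma~\ref{lem:criterion}.

We begin with the second condition. Let $\fm$ be a maximal ideal of $R$. The field $R/\fm$ is finite, and so is the module $V=M/\fm M$. The reduction $\bar D$ of $D$, together with the action of $G$ on $V$, gives a homomorphism $\pi\colon G\to V\rtimes\Aut(V)$. The finite group $\pi(G)$ is generated by $d\leqslant m$ elements. By Gasch\"utz's lemma, there are $\beta_i\in B$ such that the elements $\pi(\beta_ix_i)$ generate $\pi(G)$. Since $\bar D$ factors through $\pi$, the elements $\bar D(\beta_ix_i)$ generate $V$. Writing $D(\beta_i)=\sum_ja_{ij}D(b_j)$, we get a point $(a_{ij}+\fm)$ outside $Z$.

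We turn to the first condition. Fix $z\in Z$. Let $\Omega$ be an algebraic closure of $\kappa(z)$, let $\varphi\colon R\to\Omega$ be the natural map, and let $\eta_{ij}\in\Omega$ be the image of $Y_{ij}$. Denote by $k$ the algebraic closure of $\Frac\varphi(R)$ in $\Omega$. The nonzero finite-dimensional module $C\otimes_{R[Y]}\Omega$ over $\Lambda\otimes_R\Omega$ has a simple quotient. Since $\Lambda\otimes_Rk$ is a finite-dimensional algebra over an algebraically closed field, this quotient has the form $S_\Omega=S\otimes_k\Omega$ for a simple $\Lambda\otimes_Rk$-module $S$. Put $r=\dim_kS$. By hypothesis,
\begin{equation}\label{eq:one}
\delta(k)\leqslant cr.
\end{equation}

The composition $G\to M\to C\otimes_{R[Y]}\Omega\to S_\Omega$ is a derivation $f$. Its image generates $S_\Omega$, so $f\neq 0$. By the definition of $C$,
\begin{equation}\label{eq:linear}
f(x_i)+\sum_{j=1}^{\ell}\eta_{ij}f(b_j)=0\qquad(i=1,\dots,m).
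\end{equation}
We claim that the vectors $f(b_j)$ span $S_\Omega$ over $\Omega$. Since $R$ acts on $S_\Omega$ by scalars, their span is the span of $f(B)$, which is a submodule. If it were zero, then \eqref{eq:linear} would show that $f$ vanishes on $x_1,\dots,x_m$ as well as on $B$, and hence on $G$. The claim now follows from simplicity.

The derivations of $G$ into $S_\Omega$ are described by linear equations, with coefficients in $k$, in their values on a finite generating set. Hence $\Der(G,S_\Omega)=\Der(G,S)\otimes_k\Omega$. By Lemma~\ref{lem:der}, this space has dimension at most $dr$. Expand $f$ in a basis of $\Der(G,S)$, and rescale it so that one coordinate equals $1$; this affects neither \eqref{eq:linear} nor the claim. The coordinates then generate an extension $k'\subseteq\Omega$ of $k$ with
\begin{equation}\label{eq:two}
\operatorname{trdeg}(k'/k)\leqslant dr-1,
\end{equation}
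and $f$ takes its values in $S\otimes_kk'$.

Write \eqref{eq:linear} in a basis of $S$. For each $i$ we get a system of linear equations in $\eta_{i1},\dots,\eta_{i\ell}$ with coefficients in $k'$. By the claim, this system has rank $r$. Thus
\begin{equation}\label{eq:three}
\operatorname{trdeg}(k'(\eta)/k')\leqslant m(\ell-r)=s-mr.
\end{equation}
Finally, $\kappa(z)\subseteq k'(\eta)$. Adding \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}, we obtain
\[
\delta(z)\leqslant s-1+(c+d-m)r<s.\qedhere
\]
\end{proof}

Proposition~\ref{prop:intro-lift} follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:small}(1).

\subsection{Nielsen Equivalence}

The following notion records what is needed in order to pass from a quotient to the whole group.

\begin{defn}\label{def:negligible}
A normal subgroup $P$ of $G$ is \emph{$m$-negligible} if the following two conditions hold.
\begin{enumerate}
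\item The map $G\to G/P$ is $m$-Gasch\"utz.
\item Whenever $\underline{x}\in G^m$ and $\underline{y}\in G^{m+1}$ both generate $G$, and the images of $\underline{y}$ and $(\underline{x},1)$ in $G/P$ are Nielsen equivalent, we have $\underline{y}\sim(\underline{x},1)$.
\end{enumerate}
\end{defn}

In checking the second condition one may assume that $\underline{y}\equiv(\underline{x},1)$ modulo $P$, because moves can be lifted. Directly from the definition, negligibility is preserved by extensions: if $P_0\leqslant P$, the subgroup $P_0$ is $m$-negligible in $G$, and $P/P_0$ is $m$-negligible in $G/P_0$, then $P$ is $m$-negligible in $G$.

The next proof follows the pattern of Dunwoody's induction \cite{Dun70}, with cyclic modules in place of minimal normal subgroups. The lifting hypothesis compensates for the loss of minimality.

\begin{prop}\label{prop:step}
Suppose that $G/B_2\to G/B_1$ is $m$-Gasch\"utz for all normal subgroups $B_2\leqslant B_1$ of $G$ contained in $B$. Then $B$ is $m$-negligible.
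\end{prop}

\begin{proof}
The first condition is part of the hypothesis. For the second, write
\[
\underline{y}=(a_1x_1,\dots,a_mx_m,b),\qquad a_1,\dots,a_m,b\in B.
\]
The elements $a_1,\dots,a_m,b$ lie in the normal closure of finitely many elements $e_1,\dots,e_t$ of $B$. We argue by induction on $t$, for all pairs $(G,B)$ satisfying the hypothesis. If $t=0$, then $\underline{y}=(\underline{x},1)$.

Let $t\geqslant1$ and $N=\nc{e_t}$. The pair $(G/N,B/N)$ satisfies the hypothesis, so by induction the images of $\underline{y}$ and $(\underline{x},1)$ in $G/N$ are equivalent. After applying moves to $\underline{y}$, we may therefore assume that $a_1,\dots,a_m,b\in N$.

The elements $a_ix_i$ generate $G$ modulo $\nc{b}$. Since $G\to G/\nc{b}$ is $m$-Gasch\"utz, there is a generating $m$-tuple $\underline{z}$ of $G$ with $z_i\equiv a_ix_i$ modulo $\nc{b}$. In particular, $\underline{z}\equiv\underline{x}$ modulo $N$. Using the two parts of Lemma~\ref{lem:moves} alternately, we get
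\[
\underline{y}\sim(\underline{z},b)\sim(\underline{z},e_t)\sim(\underline{x},e_t)\sim(\underline{x},1).\qedhere
\]
\end{proof}

\section{Soluble Groups}\label{sec:soluble}

Only the abelianisation of a nilpotent normal subgroup matters for our problem. This is a standard Frattini argument; compare \cite{Eva93}.

\begin{lem}\label{lem:frattini}
If $A$ is a nilpotent normal subgroup of $G$, then $A'$ is $m$-negligible for every $m$.
\end{lem}

\begin{proof}
If $H\leqslant G$ and $HA'=G$, then $(H\cap A)A'=A$. Since $A$ is nilpotent, this gives $A\leqslant H$, and so $H=G$. Thus every tuple which generates $G$ modulo $A'$ generates $G$. This proves the first condition.

Now let $\underline{x}$ generate $G$, and let $\underline{y}\equiv(\underline{x},1)$ modulo $A'$. The first $m$ entries of $\underline{y}$ generate $G$. We may therefore change the last entry to $y_1^{-1}x_1$, and then use it to change $y_1$ to $x_1$. The first $m$ entries still generate $G$, so we can treat $y_2,\dots,y_m$ in the same way. Finally, we change the last entry to $1$.
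\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group and $P$ a soluble normal subgroup. Assume one of the following.
\begin{enumerate}
\item $G$ is virtually nilpotent-by-abelian, $G/P$ is finite, and $m\geqslant2\dhat(G)+1$.
\item $G$ is virtually nilpotent-by-abelian and of finite rank, $G/P$ is finite, and $m\geqslant\dhat(G)+1$.
\item $P$ is polycyclic, and $m\geqslant\max\{\dhat(G)+1,\,d(G/P)\}$.
\end{enumerate}
Then $P$ is $m$-negligible and $d(G)\leqslant m$. Moreover, $\nu_{m+1}(G)=1$ if and only if $\nu_{m+1}(G/P)=1$.
\end{thm}

\begin{proof}
Note that $\dhat$ does not increase on passing to a quotient, and that $m\geqslant\dhat(G)+1$ in all three cases. By Lemma~\ref{lem:small}(3), Theorem~\ref{thm:lift} and Proposition~\ref{prop:step}, a finitely generated abelian normal subgroup of any quotient of $G$ is $m$-negligible. Going along the derived series, we see that the same holds for every polycyclic normal subgroup of any quotient of $G$. In particular, $P$ is $m$-negligible in case (3).

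In cases (1) and (2), choose a normal subgroup $G_0\leqslant P$ of finite index in $G$ such that $A=G_0'$ is nilpotent. The group $G/A$ is finitely generated and virtually abelian. Hence $P/A$ is polycyclic, and so it is $m$-negligible in $G/A$.

Since $G/A$ is finitely presented, $A/A'$ is a finitely generated module over the Noetherian ring $\Z[G/A]$. So is each of its subquotients. By Lemma~\ref{lem:small}, each such subquotient is $(\dhat(G)+1)$-small in the appropriate quotient of $G$, and in case (2) it is even $1$-small. Theorem~\ref{thm:lift} and Proposition~\ref{prop:step} show that $A/A'$ is $m$-negligible in $G/A'$. Lastly, $A'$ is $m$-negligible in $G$ by Lemma~\ref{lem:frattini}. Therefore $P$ is $m$-negligible.

In each case we have $d(G/P)\leqslant m$. Lifting a generating $m$-tuple of $G/P$, we get a generating $m$-tuple $\underline{x}$ of $G$. If $\nu_{m+1}(G/P)=1$, then every generating $(m+1)$-tuple of $G$ is equivalent to $(\underline{x},1)$, by negligibility. For the converse, observe that the hypotheses also hold for $m+1$, so every generating $(m+1)$-tuple of $G/P$ is the image of one of $G$.
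\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:linear}, \ref{thm:polycyclic} and \ref{thm:rank}]
A soluble linear group is virtually nilpotent-by-abelian, by the theorem of Lie, Kolchin and Mal'cev. A finitely generated soluble group of finite rank is minimax, and hence also virtually nilpotent-by-abelian; see \cite[Chapters 3, 5 and 10]{LR04} for these facts. Theorems \ref{thm:linear} and \ref{thm:polycyclic} are now cases (1) and (2) of Theorem~\ref{thm:main}, with $P=G$ and $m=n-1$. For Theorem~\ref{thm:rank}, take $P$ to be any soluble normal subgroup of finite index.
\end{proof}

\section{Tightness}\label{sec:tight}

We distinguish Nielsen classes by means of derivations, a method which goes back to \cite{Nos81,Lus91,Eva93}. Let $R$ be a commutative ring on which an abelian group $Q$ acts by multiplication, through a surjective ring homomorphism $\Z Q\to R$. Both of our examples have the form
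\[
G=R^{d-1}\rtimes Q,\qquad(v,q)(v',q')=(v+qv',qq'),
\]
and both admit a derivation $\Delta\colon G\to R^d$ whose image generates $R^d$.

For a generating $n$-tuple $\underline{g}$, let $\Delta(\underline{g})$ be the $d\times n$ matrix with columns $\Delta(g_i)$. It defines a surjection $R^n\to R^d$. If $q_i$ is the image of $g_i$ in $Q$, then
\[
\Delta(g_ig_j)=\Delta(g_i)+q_i\Delta(g_j),\qquad\Delta(g_i^{-1})=-q_i^{-1}\Delta(g_i).
\]
So a move multiplies $\Delta(\underline{g})$ on the right by an elementary, diagonal or permutation matrix in $\GL_n(\Z Q)$.

Reducing $\Delta$ modulo a maximal ideal of $R$ gives a derivation of a finite quotient of $G$ whose values span a $d$-dimensional vector space, on which the group acts by scalars. Hence $\dhat(G)\geqslant d$.

\subsection{Linear Groups}

Here the obstruction is topological, as in Swan's examples of projective modules \cite{Swa62}. We use the following classical property of Stiefel manifolds \cite[\S25.6]{Ste51}.

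\begin{fact*}
Let $n>d$, and let $V_{n,d}$ be the space of real $d\times n$ matrices of rank $d$. Fix $d-1$ orthonormal rows, and let the remaining row range over the unit sphere of their orthogonal complement. The resulting map $S^{n-d}\to V_{n,d}$ is not null-homotopic.
\end{fact*}

\begin{proof}[Proof of Theorem \ref{thm:tight}(1)]
For $\theta$ in the unit sphere $S^{d-1}\subseteq\R^d$, the function $\lambda\mapsto\lambda^2(2+\lambda\theta_1)$ is strictly increasing on $[0,1]$. It vanishes at $0$ and is at least $1$ at $1$. So it takes the value $1$ at a unique point $\lambda(\theta)\in(0,1]$, which depends continuously on $\theta$. Define real functions on $S^{d-1}$ by
\[
y_i(\theta)=\lambda(\theta)\theta_i,\qquad\tau_i=3+y_i\qquad(i=1,\dots,d).
\]
Then $2\leqslant\tau_i\leqslant4$, and
\[
(\tau_1-1)(y_1^2+\dots+y_d^2)=1.
\]
Let $R$ be the ring of functions generated by $\tau_1^{\pm1},\dots,\tau_d^{\pm1}$. In this ring, $\tau_1-1$ is a unit and $y_1,\dots,y_d$ generate the unit ideal.

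Let $Q$ be the free abelian group with basis $t_1,\dots,t_d$, where $t_i$ acts as $\tau_i$, and put $G=R^{d-1}\rtimes Q$. The ring $R$ is finitely generated, reduced and torsion-free, so it embeds in a finite power of $\C$. Since $G$ embeds in $\GL_d(R)\times Q$, it is linear over $\C$. The formula $\Delta(v,q)=(v,q-1)$ defines a derivation into $R^d$, and its image generates $R^d$ because $\tau_1-1$ is a unit.

Put $n=2d-1$. For every generating $n$-tuple $\underline{g}$, the matrix $\Delta(\underline{g})$ is a continuous map $S^{d-1}\to V_{n,d}$. A matrix in $\GL_n(\Z Q)$ gives a map $S^{d-1}\to\GL_n(\R)$ which factors through the cube $[2,4]^d$, and is therefore null-homotopic. Hence the property that $\Delta(\underline{g})$ is null-homotopic depends only on the Nielsen class of $\underline{g}$.

Set $t_i=1$ for $d<i\leqslant n$. Given a $(d-1)\times(n-1)$ matrix $U$ over $R$ whose columns $v_2,\dots,v_n$ generate $R^{d-1}$, let
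\[
\underline{g}_U=\big((0,t_1),(v_2,t_2),\dots,(v_n,t_n)\big).
\]
The subgroup generated by $\underline{g}_U$ maps onto $Q$, so it meets $R^{d-1}$ in a submodule. This submodule contains $(\tau_1-1)v_i$, the commutator of the first entry with the $i$th. Thus $\underline{g}_U$ generates $G$. Since the function $\tau_1-1$ is positive, a linear homotopy in the last row deforms $\Delta(\underline{g}_U)$, inside $V_{n,d}$, to
\[
\begin{pmatrix}0&U\\1&0\end{pmatrix}.
\]
Now consider
\[
U_0=\begin{pmatrix}I_{d-1}&0\end{pmatrix},\qquad
U_1=\begin{pmatrix}I_{d-2}&0&\cdots&0\\0&y_1&\cdots&y_d\end{pmatrix}.
\]
The tuple $\underline{g}_{U_0}$ has only $d$ nontrivial entries, so $d(G)=\dhat(G)=d$. The map $\Delta(\underline{g}_{U_0})$ is null-homotopic. On the other hand, $(y_1,\dots,y_d)$ is a positive multiple of $\theta$, so $\Delta(\underline{g}_{U_1})$ is homotopic to a map as in the Fact. The two tuples are therefore inequivalent.
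\end{proof}

\subsection{Polycyclic Groups}

Here the obstruction is arithmetic. For a commutative ring $R$, let $\SL(R)$ be the stable special linear group and $\E(R)$ its elementary subgroup, which is perfect. Then
\[
\SK_1(R)=\SL(R)/\E(R)\cong K_1(R)/R^{\times}.
\]
For an ideal $\fq$, let $\SL(R,\fq)$ be the kernel of reduction modulo $\fq$, and let $\E(R,\fq)$ be the normal closure in $\E(R)$ of the elementary matrices in $\SL(R,\fq)$. By the relative Whitehead lemma, $\SL(R)$ acts trivially by conjugation on $\SK_1(R,\fq)=\SL(R,\fq)/\E(R,\fq)$. See \cite[Chapter V]{Bas68}.

Guyot \cite{Guy18} found that $\SK_1(R)$ gives a lower bound for the number of classes of generating triples of $R\rtimes\Z$. To apply this idea to polycyclic groups, we need an order which is generated by a single unit and has a large $\SK_1$. We get one from the theorem of Bass, Milnor and Serre \cite[Theorem 3.6 and Corollary 4.3]{BMS67}.

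\begin{fact*}
We have $\SK_1(\Z,N\Z)=1$ for every $N\geqslant1$. Let $\cO$ be the ring of integers of a totally imaginary number field containing exactly $w$ roots of unity. Then $\SK_1(\cO,w^2\cO)$ is cyclic of order $w$, and the map $\SK_1(\cO,\fq')\to\SK_1(\cO,\fq)$ is onto for all nonzero ideals $\fq'\subseteq\fq$.
\end{fact*}

\begin{lem}\label{lem:order}
For every $\ell\geqslant3$ there is an algebraic unit $u\neq 1$ with $|\SK_1(\Z[u])|\geqslant\ell$.
\end{lem}

\begin{proof}
Let $F=\Q(e^{2\pi i/\ell},\sqrt[3]{2})$, with ring of integers $\cO$ and with $w\geqslant\ell$ roots of unity. Put $\fq=w^2\cO$ and $R_1=\Z+\fq$. The field $F$ is totally imaginary. It is not a CM field, since its subfield $\Q(\sqrt[3]{2})$ is neither totally real nor CM. By Dirichlet's theorem, the unit group of each proper subfield has smaller rank than $\cO^{\times}$. There are only finitely many subfields, so there is a unit none of whose positive powers lies in a proper subfield. Let $u$ be a positive power of this unit which is congruent to $1$ modulo $\fq$. Then $R=\Z[u]$ is an order of $F$ contained in $R_1$.

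Let $\psi\colon\SL(\cO,\fq)\to\SK_1(\cO,\fq)$ be the quotient map. Since $R_1/\fq=\Z/w^2\Z$ and $\SL(\Z)$ maps onto $\SL(\Z/w^2\Z)$, we have
\[
\SL(R_1)=\SL(\cO,\fq)\cdot\SL(\Z).
\]
The two factors intersect in $\SL(\Z,w^2\Z)=\E(\Z,w^2\Z)$, on which $\psi$ is trivial. As $\psi$ is invariant under conjugation, it extends to a homomorphism on $\SL(R_1)$ which is trivial on $\SL(\Z)$.

Restrict this homomorphism to $\SL(R)$. It kills the perfect group $\E(R)$, so it induces a map $\SK_1(R)\to\SK_1(\cO,\fq)$. The order $R$ contains a nonzero ideal $\fq'\subseteq\fq$ of $\cO$, so $\SL(R)$ contains $\SL(\cO,\fq')$. By the Fact, our map is onto a group of order $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}(2)]
We may assume $\ell\geqslant 3$. Let $u$ be as in Lemma~\ref{lem:order} and put $R=\Z[u]$; this ring contains $u^{-1}$, because $u$ is an algebraic unit. Let $Q=\langle t\rangle$ be infinite cyclic, with $t$ acting as $u$. The group $G=R^{d-1}\rtimes Q$ is torsion-free and polycyclic, and it is generated by $t$ together with a basis of $R^{d-1}$. The formula
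\[
\Delta(v,t^j)=\Big(v,\frac{u^j-1}{u-1}\Big)
\]
defines a derivation whose image generates $R^d$. In particular, $d(G)=\dhat(G)=d$.

Let $\underline{g}$ be a generating $(d+1)$-tuple. The kernel of $\Delta(\underline{g})\colon R^{d+1}\to R^d$ is stably free of rank one, and hence free. So $\Delta(\underline{g})$ can be completed, by adding a last row, to a matrix in $\GL_{d+1}(R)$. Two completions differ by a lower triangular factor on the left, so they have the same class $\sigma(\underline{g})\in K_1(R)/R^{\times}$. Elementary, diagonal and permutation matrices are all trivial in $K_1(R)/R^{\times}$. Hence $\sigma$ is constant on Nielsen classes.

It remains to see that $\sigma$ takes every value. Since $R$ is Noetherian of dimension one, every element of $\SK_1(R)$ is represented in $\SL_2(R)$ \cite[Chapter V]{Bas68}, and hence by some $T\in\SL_d(R)$. Let $v_1,\dots,v_d$ be the columns of the matrix formed by the first $d-1$ rows of $T$. They generate $R^{d-1}$, so
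\[
\underline{g}=\big((v_1,1),\dots,(v_d,1),(0,t)\big)
\]
generates $G$. After interchanging its last two rows, the block matrix $\operatorname{diag}(T,1)$ becomes a completion of $\Delta(\underline{g})$. Thus $\sigma(\underline{g})$ is the class of $T$, and
\[
\nu_{d+1}(G)\geqslant|\SK_1(R)|\geqslant\ell.\qedhere
\]
\end{proof}

\begin{rem}
If $d\geqslant3$, we can take $T$ in the upper left copy of $\SL_{d-1}(R)$, and then $v_d=0$. So a polycyclic group may have two generating tuples of the same length which remain inequivalent after one trivial entry is appended to each. By Theorem~\ref{thm:polycyclic}, appending two trivial entries always makes them equivalent.
\end{rem}

\end{document}
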